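\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flow}[1]{\xrightarrow{\,#1\,}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of well-posedness for DNLS]{A short proof of global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


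\begin{abstract}
We give a short proof of the theorem of Harrop-Griffiths, Killip, Ntekoume, and Vi\c{s}an that the derivative nonlinear Schr\"odinger flow extends continuously from Schwartz space to all of $L^2(\R)$. The argument uses only the Lax pair, linear ODE estimates, and classical function theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the derivative nonlinear Schr\"odinger equation
\begin{equation}\tag{DNLS}\label{DNLS}
i\partial_t q+q''+i\bigl(|q|^2q\bigr)'=0,
\end{equation}
where $q:\R\times\R\to\C$ and $q'=\partial_xq$. The $L^2$ norm is conserved by this equation and is unchanged by its scaling symmetry $q\mapsto\mu^{1/2}q(\mu^2t,\mu x)$. Harrop-Griffiths, Killip, Ntekoume, and Vi\c{s}an \cite{HKNV} proved well-posedness in this critical space for data of any size. Our purpose is to give an elementary proof of their theorem.

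\begin{theorem}\label{T:main}
Equation \eqref{DNLS} is globally well-posed in $L^2(\R)$, in the sense that its data-to-solution map on Schwartz space extends to a jointly continuous map $\Phi:\R\times L^2(\R)\to L^2(\R)$.
\end{theorem}

The statement presupposes that Schwartz data have global solutions. As in \cite{HKNV}, we take this from the literature. It is obtained by combining the global theory in $\{f\in H^2:x^2f\in L^2\}$ of Jenkins, Liu, Perry, and Sulem with the local theory in weighted spaces of Hayashi and Ozawa.

\begin{theorem}[\cite{HO,JLPS}]\label{T:Schwartz}
For each $f\in\Schw(\R)$, there is a unique solution $q\in C(\R;\Schw(\R))$ of \eqref{DNLS} with $q(0)=f$.
\end{theorem}

We call these \emph{Schwartz solutions}. They are smooth in $(t,x)$, and integrating the identity $\partial_t|q|^2+\partial_x[2\Im(q'\bar q)+\frac32|q|^4]=0$ gives
\begin{equation}\label{mass}
\|q(t)\|_{L^2}=\|q(0)\|_{L^2}.
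\end{equation}
Theorem~\ref{T:Schwartz} is the only result about \eqref{DNLS} that we use without proof. We need no estimate on these solutions other than \eqref{mass}.

\subsection{Prior work}
Takaoka \cite{Takaoka} proved local well-posedness in $H^s(\R)$ for $s\geq\frac12$. Below this exponent the data-to-solution map is not uniformly continuous on bounded sets \cite{BL}, which rules out the usual contraction arguments. Global $H^1$ solutions were obtained for $\|q\|_{L^2}^2<2\pi$ in \cite{HO} and for $\|q\|_{L^2}^2<4\pi$ in \cite{Wu}.

Results for arbitrary mass rely on the Lax pair of Kaup and Newell \cite{KN}. Weighted data were treated by inverse scattering in \cite{JLPS}, and $H^{1/2}$ data by Bahouri and Perelman \cite{BP}. Well-posedness in $H^{1/6}$ followed from \cite{KNV} and the theorem of \cite{HKV} that the flow preserves $L^2$-equicontinuity.

The proof of Theorem~\ref{T:main} in \cite{HKNV} is the only earlier one known to us; see \cite{Majdoub} for a recent account of the literature. It uses the method of commuting flows \cite{KV}, together with the equicontinuity theorem, tightness of orbits, and local smoothing estimates, both for \eqref{DNLS} and for a family of difference flows. None of these ingredients is needed here. On the other hand, \cite{HKNV} contains further results that we do not reprove: local smoothing itself, the fact that the solutions are distributional, and well-posedness in $H^s$ for $s>0$.

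\subsection{Description of the method}\label{SS:method}
We characterize $\Phi(t,f)$ by a relation between $f$ and $\Phi(t,f)$ that makes sense in $L^2$. Write
\[
\sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
Q_f=\begin{bmatrix}0&f\\-\bar f&0\end{bmatrix},\qquad
L_f=-i\lambda^2\sigma+\lambda Q_f .
\]
The Kaup--Newell spectral problem is $\Psi'=L_f\Psi$. For $\Psi=Me^{-i\lambda^2x\sigma}$, it reads
\begin{equation}\label{KN}
M'=-i\lambda^2[\sigma,M]+\lambda Q_fM.
\end{equation}
Solutions are understood to be locally absolutely continuous $2\times2$ matrix functions of $x\in\R$. We consider \eqref{KN} mainly on the twelve rays
\[
\Gamma=\bigl\{\lambda\neq0:\ \arg\lambda\in\tfrac{\pi}{12}+\tfrac{\pi}{6}\mathbb Z\bigr\}.
\]
Let $\Ent$ be the set of entire functions $U:\C\to\SL_2(\C)$ such that $U(0)=I$ and $\log\|U(\lambda)\|=O(1+|\lambda|^4)$.

\begin{definition}\label{D:relation}
A \emph{frame} for $f\in L^2(\R)$ is a choice, for every sufficiently large $\lambda\in\Gamma$, of an invertible solution $M(\cdot,\lambda)$ of \eqref{KN}, such that $M$ and $M^{-1}$ are bounded uniformly in $x$ and $\lambda$. No regularity in $\lambda$ is required.

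For $f,g\in L^2(\R)$ and $t\in\R$, we write $f\flow{t}g$ if there are a frame $M$ for $f$, a frame $N$ for $g$, and a function $U\in\Ent$ such that
\begin{equation}\label{relation}
U(\lambda)=N(0,\lambda)\,e^{-2i\lambda^4t\sigma}\,M(0,\lambda)^{-1}
\quad\text{for all sufficiently large $\lambda\in\Gamma$.}
\end{equation}
\end{definition}

The proof rests on three properties of this relation:
\begin{enumerate}
\item If $q_n$ are Schwartz solutions, $q_n(0)\to f$ in $L^2$, $t_n\to t$, and $q_n(t_n)$ converges \emph{weakly} to $g$, then $f\flow{t}g$.
\item Given $f$ and $t$, there is at most one $g$ with $f\flow{t}g$.
\item If $f\flow{t}g$, then $g\flow{-t}f$.
\end{enumerate}
The first two show that weak limits define a map $\Phi$, which cannot increase the $L^2$ norm. By the third, it cannot decrease the norm either, so the convergence is strong. This is why we need neither equicontinuity nor tightness.

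Property (3) is seen by inverting \eqref{relation}. Property (2) follows from the Phragm\'en--Lindel\"of principle and is proved in Section~\ref{S:unique}. For property (1), proved in Section~\ref{S:weak}, the frames are limits of Jost solutions and $U$ is a limit of transfer matrices $U_n$ for the time part of the Lax pair at $x=0$. The ODE defining $U_n$ contains $q_n'$ and $|q_n|^2q_n$, over which we have no control. We bound $U_n$ through its expression in terms of Jost solutions instead. That bound degenerates near the coordinate axes and near eigenvalues of the spectral problem. However, $U_n$ is entire, and subharmonicity removes both defects (Lemma~\ref{L:growth}). This step takes the place of local smoothing.

Several of these ideas come from earlier work. Remling \cite{Remling} describes Toda flows through entire $\SL_2$-valued matrices acting on Weyl functions. Kotani \cite{Kotani} constructs KdV flows from Weyl functions, and a factorization like \eqref{relation} appears in \cite[\S6]{KKZ}. Bilman and Miller \cite{BM} combine the entire solution of a Lax pair with Jost solutions at large spectral parameter. Our proof of (2) adapts Bennewitz's proof \cite{Bennewitz} of the Borg--Marchenko theorem and the usual uniqueness argument for Riemann--Hilbert problems. The second half of Lemma~\ref{L:growth} is a simple case of Domar's argument \cite{Domar} for Levinson's $\log\log$ theorem. Identifying limits of smooth solutions by an exact formula is familiar from Calogero--Moser models \cite{Badreddine,KLV}. Deducing a conservation law from uniqueness and time reversal is also standard; see \cite[Ch.~3]{Cazenave}. What we add is the observation that the matrices $U_n$ form a normal family when the data converge merely in $L^2$, and that the limiting relation determines the flow in both directions of time.

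\section{Preliminaries}\label{S:prelim}

We write $\|B\|$ for the operator norm of a $2\times2$ matrix. The adjugate satisfies $\|\adj B\|=\|B\|$, so $\|B^{-1}\|=\|B\|/|\det B|$. In particular, $\|B^{-1}\|=\|B\|\geq1$ on $\SL_2(\C)$, and $\Ent$ is a group under pointwise multiplication. Constants implicit in the symbol $\lesssim$ are absolute.

Let $\Omega=\C\setminus(\R\cup i\R)$ and let $d(\lambda)=\min\{|\Re\lambda|,|\Im\lambda|\}$ be the distance to the axes. The set $\Gamma\subset\Omega$ contains the four diagonal rays, and
\begin{equation}\label{geometry}
|\Im\lambda^2|\geq|\lambda|\,d(\lambda)\ \text{ on $\Omega$},\qquad
|\Im\lambda^2|\geq\tfrac12|\lambda|^2\ \text{ on $\Gamma$}.
\end{equation}

We need two facts about entire functions. The first explains the choice of $\Gamma$.

\begin{lemma}\label{L:PL}
If $U\in\Ent$ is bounded on $\Gamma$, then $U\equiv I$.
\end{lemma}

\begin{proof}
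The entries of $U$ have order at most four, and $\Gamma$ cuts the plane into sectors of opening $\frac\pi6<\frac\pi4$. By the Phragm\'en--Lindel\"of principle, $U$ is bounded in each sector. By Liouville's theorem, $U\equiv U(0)=I$.
\end{proof}

\begin{lemma}\label{L:growth}
Let $A,R\geq1$. Suppose that $U:\C\to\SL_2(\C)$ is entire, that $a:\Omega\to\C$ is holomorphic, and that
\begin{alignat}{2}
\log\|a(\lambda)U(\lambda)\|&\leq A\Bigl(\frac{|\lambda|}{d(\lambda)}+|\lambda|^4\Bigr)&\quad&\text{for $\lambda\in\Omega$},\label{hyp upper}\\
\log|a(\lambda)|&\geq-A&&\text{for $\lambda\in\Gamma$ with $|\lambda|\geq R$}.\label{hyp lower}
\end{alignat}
Then $\log\|U(\lambda)\|\lesssim A(R+|\lambda|)^4$ for all $\lambda\in\C$.
\end{lemma}

\begin{proof}
The function $w=\log\|U\|$ is continuous and non-negative. It is subharmonic, being the supremum of $\log|\langle U\xi,\eta\rangle|$ over unit vectors $\xi,\eta$.

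\emph{Step 1: removing $a$.} We claim that
\begin{equation}\label{step one}
w(\lambda)\lesssim A|\lambda|^6d(\lambda)^{-2}\quad\text{for $\lambda\in\Omega$ with $|\lambda|\geq R$.}
\end{equation}
We treat $\lambda=s+id$ with $0<d\leq s$; in the other octants one reflects the construction. Let $\gamma$ be the circle with center $c=s+is$ and radius $s-\frac d2$. It lies in the open first quadrant, and each $\mu\in\gamma$ has $d(\mu)\geq\frac d2$ and $|\mu|\leq3s$. Since $c\in\Gamma$ and $|c|\geq R$, the mean of the subharmonic function $\log|a|$ over $\gamma$ is at least $-A$. Writing $w=\log\|aU\|-\log|a|$, we see that the mean of $w$ over $\gamma$ is at most $A(6s/d+81s^4+1)$.

Now $|\lambda-c|=s-d$, so the Poisson kernel of $\gamma$ at $\lambda$, relative to normalized arc length, is at most $4s/d$. As $w$ is subharmonic and non-negative,
\[
w(\lambda)\leq\tfrac{4s}{d}\,A\bigl(\tfrac{6s}{d}+81s^4+1\bigr).
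\]
This gives \eqref{step one}, because $d\leq s\leq|\lambda|$ and $|\lambda|\geq1$.

\emph{Step 2: crossing the axes.} Fix $\lambda_0$ with $\rho:=\frac12|\lambda_0|\geq R$ and $w(\lambda_0)>0$. On the disk $|\lambda-\lambda_0|\leq\rho$, Step~1 gives $w(\lambda)\,d(\lambda)^2\leq K$ with $K\lesssim A\rho^6$. The function
\[
(\rho-|\lambda-\lambda_0|)^2\,w(\lambda)
\]
attains its maximum over this disk at an interior point $\lambda_1$. Put $2r=\rho-|\lambda_1-\lambda_0|$. On the circle $|\lambda-\lambda_1|=r$ we have $\rho-|\lambda-\lambda_0|\geq r$, and hence $w\leq4w(\lambda_1)$.

There is an absolute constant $\eps>0$ such that at most one eighth of any circle of radius $r$ lies within distance $\eps r$ of the axes. The sub-mean value inequality therefore yields
\[
w(\lambda_1)\leq\tfrac18\cdot4w(\lambda_1)+K(\eps r)^{-2}.
\]
Consequently $\rho^2w(\lambda_0)\leq4r^2w(\lambda_1)\leq8K\eps^{-2}$, and so $w(\lambda_0)\lesssim A\rho^4$. This proves the lemma for $|\lambda|\geq2R$. The maximum principle covers $|\lambda|<2R$.
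\end{proof}

\section{Jost solutions and the Lax pair}\label{S:Jost}

Let $f\in\Schw(\R)$ and $\lambda\in\Omega$. The \emph{Jost matrix} $J(x,\lambda;f)$ is the solution of \eqref{KN} whose columns satisfy
\begin{equation}\label{normalization}
\lim_{x\to\mp\infty}Je_1=e_1\qtq{and}\lim_{x\to\pm\infty}Je_2=e_2\qtq{when}\pm\Im\lambda^2>0.
\end{equation}
The equations for the two columns decouple. After reflecting $x$ and exchanging the two components as necessary, each column is a solution of
\begin{equation}\label{model}
u'=\alpha v,\qquad v'=-\zeta v+\beta u,\qquad\lim_{x\to-\infty}(u,v)=(1,0).
\end{equation}
Here $\zeta\in\{\pm2i\lambda^2\}$ has $\Re\zeta=2|\Im\lambda^2|$, and $|\alpha|=|\beta|=|\lambda|F$, where $F(x)$ is either $|f(x)|$ or $|f(-x)|$. Problem \eqref{model} is equivalent to the Volterra system
\[
u(x)=1+\int_{-\infty}^x\alpha v\,dy,\qquad v(x)=\int_{-\infty}^xe^{-\zeta(x-y)}\beta u\,dy .
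\]
Since $f\in L^1$, iteration shows that $J$ exists, is unique, and is holomorphic in $\lambda\in\Omega$. As $L_f$ is traceless,
\[
a(\lambda;f):=\det J(x,\lambda;f)
\]
does not depend on $x$.

We need an upper bound on $J$ and a lower bound on $a$. Related bounds on $a$ are obtained from Fredholm determinants in \cite[\S2.2]{BP}; here we work directly with \eqref{model}.

\begin{lemma}\label{L:upper}
For $f\in\Schw(\R)$, $\lambda\in\Omega$, and $x\in\R$,
\[
\|J(x,\lambda;f)\|^2\leq2\exp\Bigl\{\frac{|\lambda|^2}{|\Im\lambda^2|}\|f\|_{L^2}^2\Bigr\}.
\]
\end{lemma}

\begin{proof}
By \eqref{model},
\[
\bigl(|u|^2+|v|^2\bigr)'\leq4|\lambda|F|u||v|-4|\Im\lambda^2||v|^2\leq\frac{|\lambda|^2}{|\Im\lambda^2|}F^2|u|^2 .
\]
Apply Gr\"onwall's inequality and sum over the two columns.
\end{proof}

\begin{lemma}\label{L:lower}
If $\mathcal K\subset\Schw(\R)$ is precompact in $L^2$, then there is $R\geq1$ such that
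\[
\log|a(\lambda;f)|\geq-2\|f\|_{L^2}^2\quad\text{for all $f\in\mathcal K$ and all $\lambda\in\Gamma$ with $|\lambda|\geq R$.}
\]
\end{lemma}

\begin{proof}
Let $(u,v)$ correspond to the first column of $J$. This column is bounded, so evaluating $\det J$ at the end of the line where the second column is normalized gives $a=\lim_{x\to+\infty}u(x)$.

Put $k(x)=|\lambda|e^{-|\lambda|^2x}\mathbf 1_{x>0}$, so that $\|k\|_{L^2}\leq1$ and $\|k\|_{L^1}=|\lambda|^{-1}$. For any $h\in\Schw(\R)$,
\[
\|k*F\|_{L^\infty}\leq\|f-h\|_{L^2}+|\lambda|^{-1}\|h\|_{L^\infty}.
\]
Taking $h$ from a finite $\frac18$-net of $\mathcal K$, we find $R\geq1$ such that $k*F\leq\frac14$ whenever $f\in\mathcal K$ and $|\lambda|\geq R$.

Fix such an $f$ and such a $\lambda\in\Gamma$. Let $(-\infty,x_*)$ be the maximal interval of this form on which $|v|<|u|$. There $r=v/u$ satisfies $r'=-\zeta r+\beta-\alpha r^2$ and $r(-\infty)=0$. Since $|r|<1$, and $\Re\zeta\geq|\lambda|^2$ by \eqref{geometry},
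\[
|r|\leq2\,k*F\leq\tfrac12\quad\text{on $(-\infty,x_*)$.}
\]
If $x_*$ were finite, we would have $|u|=|v|\leq\frac12|u|$ at $x_*$. This is impossible, as a non-trivial solution of a linear system never vanishes. Thus $u'=\alpha ru$ on all of $\R$, and
\[
\log|a|=\Re\int\alpha r\,dx\geq-2|\lambda|\,\|F\|_{L^2}\|k*F\|_{L^2}\geq-2\|f\|_{L^2}^2.\qedhere
\]
\end{proof}

The evolution of the Jost solutions is classical \cite{KN}. We include a proof of the form we need.

\begin{lemma}\label{L:evolution}
Let $q$ be a Schwartz solution and let $t\in\R$. There is an entire function $U:\C\to\SL_2(\C)$ with $U(0)=I$ such that
\begin{equation}\label{evolution}
U(\lambda)\,J(0,\lambda;q(0))=J(0,\lambda;q(t))\,e^{-2i\lambda^4t\sigma}\quad\text{for all $\lambda\in\Omega$.}
\end{equation}
In particular, $a(\lambda;q(t))=a(\lambda;q(0))$.
\end{lemma}

\begin{proof}
Write $Q=Q_q$ and $L=L_q$, and set
\[
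P=-2i\lambda^4\sigma+2\lambda^3Q+i\lambda^2|q|^2\sigma+\lambda\bigl(i\sigma Q'-|q|^2Q\bigr).
\]
From $\sigma Q=-Q\sigma$ and $Q^2=-|q|^2I$ we get $[L,P]=2\lambda^3Q'+i\lambda^2(|q|^2)'\sigma$. Hence
\[
\partial_tL-\partial_xP+[L,P]=\lambda\bigl(\partial_tQ-i\sigma Q''+(|q|^2Q)'\bigr)=0
\]
by \eqref{DNLS}. The system
\[
\partial_xE=LE,\qquad\partial_tE=PE,\qquad E(0,0,\lambda)=I
\]
is therefore compatible and has a unique solution $E(t,x,\lambda)$. Both $L$ and $P$ are traceless polynomials in $\lambda$ that vanish at $\lambda=0$. So $U(\lambda):=E(t,0,\lambda)$ is entire, $\det U=1$, and $U(0)=I$.

Fix $\lambda\in\Omega$ and consider
\[
W(\tau,x)=E(\tau,x,\lambda)\,J(0,\lambda;q(0))\,e^{i(\lambda^2x+2\lambda^4\tau)\sigma}.
\]
For each $\tau$, this solves \eqref{KN} with potential $q(\tau)$. Moreover, $W(0,x)=J(x,\lambda;q(0))$ and
\[
\partial_\tau W=-2i\lambda^4[\sigma,W]+(P+2i\lambda^4\sigma)W.
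\]
This equation acts on each column separately. As $|x|\to\infty$, the coefficient $P+2i\lambda^4\sigma$ tends to zero uniformly for $|\tau|\leq|t|$, and the limiting equation has the constant solution $I$. By continuous dependence for linear ODE, each column of $W$ keeps its normalization \eqref{normalization} as $\tau$ varies. Thus $W(t,x)=J(x,\lambda;q(t))$. Setting $x=0$ gives \eqref{evolution}, and taking determinants gives the last claim.
\end{proof}

\section{Weak limits}\label{S:weak}

We now combine the preceding estimates to obtain property (1).

\begin{proposition}\label{P:weak}
Let $q_n$ be Schwartz solutions. If $t_n\to t$, $q_n(0)\to f$ strongly in $L^2$, and $q_n(t_n)\rightharpoonup g$ weakly in $L^2$, then $f\flow{t}g$.
\end{proposition}

\begin{proof}
Write $M_n=J(\cdot,\cdot\,;q_n(0))$ and $N_n=J(\cdot,\cdot\,;q_n(t_n))$. By Lemma~\ref{L:evolution}, these matrices have the same determinant $a_n$, and there are entire $U_n:\C\to\SL_2(\C)$ with $U_n(0)=I$ and
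\begin{equation}\label{aU}
a_n(\lambda)U_n(\lambda)=N_n(0,\lambda)\,e^{-2i\lambda^4t_n\sigma}\adj M_n(0,\lambda)\quad\text{for $\lambda\in\Omega$.}
\end{equation}
Let $m=\sup_n\|q_n(0)\|_{L^2}^2$. By Lemma~\ref{L:upper}, \eqref{mass}, and \eqref{geometry},
\[
\log\|a_n(\lambda)U_n(\lambda)\|\leq\log2+m\frac{|\lambda|}{d(\lambda)}+2|t_n||\lambda|^4 .
\]
Lemma~\ref{L:lower}, applied to the set $\{q_n(0)\}$, provides an $R$ such that $\log|a_n(\lambda)|\geq-2m$ for all $n$ and all $\lambda\in\Gamma$ with $|\lambda|\geq R$. Thus Lemma~\ref{L:growth} applies to $U_n$ with $A$ and $R$ independent of $n$. By Montel's theorem, we may pass to a subsequence along which $U_n$ converges locally uniformly to some $U\in\Ent$.

It remains to produce the frames. Fix $\lambda\in\Gamma$ with $|\lambda|\geq R$. By Lemma~\ref{L:upper}, \eqref{mass}, \eqref{geometry}, and the choice of $R$,
\begin{equation}\label{frame bounds}
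\|M_n\|^2,\ \|N_n\|^2\leq2e^{2m}\qtq{and}|\det M_n|=|\det N_n|\geq e^{-2m}
\end{equation}
for all $x$ and $n$. Equation \eqref{KN} then shows that $M_n'$ and $N_n'$ are bounded in $L^2$ on every compact interval. By the Arzel\`a--Ascoli theorem, along a further subsequence $M_n$ and $N_n$ converge locally uniformly in $x$, say to $M(\cdot,\lambda)$ and $N(\cdot,\lambda)$.

Weak convergence of the potentials is enough to pass to the limit in the integrated form of \eqref{KN}. So $M(\cdot,\lambda)$ and $N(\cdot,\lambda)$ solve \eqref{KN} with potentials $f$ and $g$, respectively. They inherit the bounds \eqref{frame bounds}, and \eqref{aU} becomes the identity in \eqref{relation}. The last subsequence may depend on $\lambda$, but neither $U$ nor the constants in \eqref{frame bounds} depend on that choice. Hence $M$ and $N$ are frames and $f\flow{t}g$.
\end{proof}

\section{Uniqueness}\label{S:unique}

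Property (2) concerns only the spectral problem; the evolution equation plays no role in its proof.

\begin{proposition}\label{P:unique}
Let $f,g,\tilde g\in L^2(\R)$ and $t\in\R$. If $f\flow{t}g$ and $f\flow{t}\tilde g$, then $g=\tilde g$.
\end{proposition}

\begin{proof}
Let $(M,N,U)$ and $(\tilde M,\tilde N,\tilde U)$ be as in Definition~\ref{D:relation}. Both $M$ and $\tilde M$ are frames for $f$. So for large $\lambda\in\Gamma$, the matrix $D=M^{-1}\tilde M$ is uniformly bounded and satisfies $D'=-i\lambda^2[\sigma,D]$. Its off-diagonal entries are multiples of $e^{\mp2i\lambda^2x}$. They are bounded on $\R$ and $\Im\lambda^2\neq0$, so they vanish. Thus $D=D(\lambda)$ is diagonal and independent of $x$.

Let $T(x,\lambda)$ solve $T'=L_gT$ with $T(0,\lambda)=I$, and define $\tilde T$ in the same way from $\tilde g$. For fixed $x$, the function $T(x,\cdot)$ is entire, has determinant one, and equals $I$ at $\lambda=0$. By Gr\"onwall's inequality,
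\[
\log\|T(x,\lambda)\|\leq|\lambda|^2|x|+|\lambda||x|^{1/2}\|g\|_{L^2}.
\]
Hence $T(x,\cdot)\in\Ent$, and likewise $\tilde T(x,\cdot)\in\Ent$. It follows that
\[
V_x(\lambda):=T(x,\lambda)\,U(\lambda)\,\tilde U(\lambda)^{-1}\,\tilde T(x,\lambda)^{-1}
\]
belongs to $\Ent$.

For large $\lambda\in\Gamma$, uniqueness for the ODE gives $T(x,\lambda)=N(x,\lambda)e^{-i\lambda^2x\sigma}N(0,\lambda)^{-1}$, and similarly for $\tilde T$. Using \eqref{relation} and writing $\theta=\lambda^2x+2\lambda^4t$, we find
\begin{align*}
V_x(\lambda)&=N(x,\lambda)\,e^{-i\theta\sigma}D(\lambda)e^{i\theta\sigma}\,\tilde N(x,\lambda)^{-1}\\
&=N(x,\lambda)\,D(\lambda)\,\tilde N(x,\lambda)^{-1},
\end{align*}
because $D$ is diagonal. Therefore $V_x$ is bounded on $\Gamma$, and Lemma~\ref{L:PL} gives $V_x\equiv I$ for every $x$. Taking $x=0$ shows that $U=\tilde U$, and then $T=\tilde T$. Differentiating in $x$ at $\lambda=1$, we conclude that $Q_g=Q_{\tilde g}$ almost everywhere.
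\end{proof}

\section{Proof of the main theorem}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $f\in L^2$ and $t\in\R$. By Theorem~\ref{T:Schwartz}, there are Schwartz solutions $q_n$ with $q_n(0)\to f$ in $L^2$. By \eqref{mass}, a subsequence of $q_n(t)$ converges weakly to some $g$ with $\|g\|_{L^2}\leq\|f\|_{L^2}$. Proposition~\ref{P:weak} shows that $f\flow{t}g$, and Proposition~\ref{P:unique} shows that no other element of $L^2$ has this property. We define $\Phi(t,f)=g$. Thus
\begin{equation}\label{no gain}
\|\Phi(t,f)\|_{L^2}\leq\|f\|_{L^2}\quad\text{for all $t\in\R$ and $f\in L^2$.}
\end{equation}

Since $\Ent$ is a group, inverting \eqref{relation} shows that $g\flow{-t}f$. By uniqueness, $f=\Phi(-t,g)$. Applying \eqref{no gain} to $(-t,g)$ gives $\|f\|_{L^2}\leq\|g\|_{L^2}$, so equality always holds in \eqref{no gain}.

Now let $q_n$ be any Schwartz solutions with $q_n(0)\to f$ in $L^2$, and let $t_n\to t$. The sequence $q_n(t_n)$ is bounded in $L^2$. By Propositions~\ref{P:weak} and~\ref{P:unique}, each of its weakly convergent subsequences has limit $\Phi(t,f)$, so the whole sequence converges weakly to $\Phi(t,f)$. In addition,
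\[
\|q_n(t_n)\|_{L^2}=\|q_n(0)\|_{L^2}\longrightarrow\|f\|_{L^2}=\|\Phi(t,f)\|_{L^2},
\]
so the convergence is strong. Taking constant sequences shows that $\Phi(t,q(0))=q(t)$ for every Schwartz solution $q$. We have therefore proved that
\begin{equation}\label{convergence}
\Phi(t_n,h_n)\to\Phi(t,f)\qtq{whenever}h_n\in\Schw(\R)\text{ and }(t_n,h_n)\to(t,f)\text{ in }\R\times L^2.
\end{equation}

Finally, let $(t_n,f_n)\to(t,f)$ be an arbitrary convergent sequence in $\R\times L^2$. Applying \eqref{convergence} at the point $(t_n,f_n)$, we can choose $h_n\in\Schw(\R)$ with
\[
\|h_n-f_n\|_{L^2}+\|\Phi(t_n,h_n)-\Phi(t_n,f_n)\|_{L^2}<\tfrac1n .
\]
Then $h_n\to f$, and a second application of \eqref{convergence} gives $\Phi(t_n,f_n)\to\Phi(t,f)$. Hence $\Phi$ is jointly continuous.
\end{proof}

\end{document}
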